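\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\def\C{\mathbf{C}}
\def\PP{\mathbf{P}}
\def\B{\mathbf{B}}
\def\F{\mathbf{F}}
\def\R{\mathcal{R}}
\def\M{\mathcal{M}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Eisenman Metrics and Semi-abelian Varieties]
{Eisenman metrics on subvarieties of semi-abelian varieties and a
Landau theorem for Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $p$, the points at which the $p$-th Eisenman
metric of a closed subvariety $X$ of a semi-abelian variety degenerates.
It follows that Brody's criterion and Lang's criterion for hyperbolicity
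hold for such $X$ in all intermediate dimensions: $X$ is $p$-hyperbolic
if and only if it admits no holomorphic map of rank $p$ from
$\C\times\B^{p-1}$, and if and only if all its subvarieties of dimension
at least $p$ are of log general type.

We also bound the Jacobian at the origin of a holomorphic map from the
$p$-dimensional ball to $\PP^n$ which omits $2n+2-p$ hyperplanes in
general position. This number of hyperplanes is optimal. The proofs
combine propagation of smallness with a theorem of Kolchin.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a complex subvariety of a Hermitian manifold, and let $\B^p$
be the unit ball in $\C^p$. For a holomorphic map $F:\B^p\to X$, put
$$
 JF(0)=\left\|\frac{\partial F}{\partial z_1}(0)\wedge\dots\wedge
 \frac{\partial F}{\partial z_p}(0)\right\|.
$$
We call $X$ \emph{$p$-hyperbolic at $x$} if $JF(0)$ is bounded over all
$F$ with $F(0)$ in some fixed neighborhood of $x$. In other words, the
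$p$-th metric of Eisenman \cite{Eisenman} is bounded below near $x$.
If this holds at every point, we call $X$ \emph{$p$-hyperbolic}. Other
names for this property are strong $p$-measure hyperbolicity
\cite{GrahamWu} and $p$-analytic hyperbolicity \cite{Etesse}.
For $p=1$ it is the infinitesimal form of Kobayashi hyperbolicity.

By Brody's theorem \cite{Brody}, a compact $X$ is $1$-hyperbolic as soon
as it contains no entire curve. For $p>1$, the corresponding obstruction
is a holomorphic map $\C\times\B^{p-1}\to X$ which has rank $p$ somewhere.
As Etesse points out \cite[\S2.1]{Etesse}, there is no a priori reason for
this to be the only obstruction. One may likewise ask whether $X$ is
$p$-hyperbolic when all its subvarieties of dimension at least $p$ are of
general type. This is the analytic counterpart of the intermediate Lang
conjecture of Etesse, Javanpeykar and Rousseau \cite[Conj.~1.6]{EJR}.
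We answer both questions for closed subvarieties of semi-abelian
varieties.

Let $A$ be a semi-abelian variety and $X\subset A$ a closed algebraic
subvariety. The \emph{special set} $\Sp(X)$ is the union of all translates
of positive dimensional connected algebraic subgroups of $A$ that lie in
$X$. It is Zariski closed. Write $\Sp_p(X)$ for the union of its
irreducible components of dimension at least $p$.

\begin{theorem*}
Let $X$ be a closed subvariety of a semi-abelian variety, and let
$1\le p\le\dim X$. Then $X$ is $p$-hyperbolic at $x$ if and only if
$x\notin\Sp_p(X)$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ is $p$-hyperbolic;
\item[(b)] every holomorphic map $\C\times\B^{p-1}\to X$ has rank less
than $p$ everywhere;
\item[(c)] every closed subvariety of $X$ of dimension at least $p$ is of
log general type.
\end{enumerate}
\end{theorem*}

The estimate behind this, Theorem~\ref{mainthm}, is uniform up to the
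boundary of an equivariant compactification. It gives the following
Landau type theorem: if $F:\B^p\to\PP^n$ omits $2n+2-p$ given hyperplanes
in general position, then $JF(0)$ is bounded in the Fubini--Study metric
(Theorem~\ref{landauthm}). The two extreme cases are classical. The case
$p=1$ is due to Dufresnoy \cite{Dufresnoy}, and Cherry and Eremenko
\cite{CE} found an explicit constant for it by means of Cartan's lemma
and propagation of smallness. The case $p=n$ belongs to the
equidimensional theory of Carlson and Griffiths \cite{CG}.

For $p=1$ and compact $A$, the equivalence of (a), (b) and (c) goes back
to Green \cite{Green}, together with Ueno's structure theorem. The
closest earlier work is that of Yamanoi
\cite{YamanoiAb}, \cite{YamanoiSemi}. He proved that $X$ is tautly
imbedded modulo the special set, which contains the case $p=1$ of the
theorem and gives $p$-hyperbolicity outside $\Sp(X)$ for every $p$. He also
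found the zero directions of the Kobayashi--Royden metric when $A$ is
compact, and Eremenko, Xu and Zhang \cite{EXZ} found them for smooth
subvarieties of algebraic tori. What is new in the theorem above is
$p$-hyperbolicity along the components of $\Sp(X)$ of dimension less than
$p$. An entire curve passes through each of these points.

This does not follow formally from hyperbolicity modulo $\Sp(X)$. Blow
up a point in a product of three curves of genus two. The resulting
threefold is $1$-hyperbolic outside the exceptional plane, and it
satisfies (b) and (c) with $p=3$. In a chart where the blow-down is
$(u,v,w)\mapsto(u,uv,uw)$, the maps
$z\mapsto(\varepsilon z_1,z_2/\varepsilon,z_3/\varepsilon)$ are defined on
$\B^3$ and have Jacobian $1/\varepsilon$. So (a) fails, and some
hypothesis on $X$ is needed.

The usual way to prove $p$-hyperbolicity is through curvature. Demailly
\cite{Demailly} proved it for projective manifolds with
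$\Lambda^p\Omega$ ample. See \cite{Cadorel} for quotients of bounded
symmetric domains and \cite{Rapion} for intermediate hyperbolicity in the
presence of a variation of Hodge structure. We make no positivity
assumption, and $X$ may be singular.

Our proof shows that a map with a large derivative is so close to the
special set that its $p$-dimensional Jacobian is tiny wherever that set
has dimension less than $p$. As in Bloch's memoir \cite{Bloch}, we treat
the logarithmic derivative of a map to $A$ as a small function. By
propagation of smallness, sequences of small functions modulo very small
ones form a differential domain, in the manner of Robinson's asymptotic
numbers \cite{Robinson}. A theorem of Kolchin \cite{Kolchin}, applied to
its field of fractions, then produces a subgroup of $A$. Differential
algebra was used for a related purpose over function fields by Buium
\cite{Buium}. We do not use the results of \cite{YamanoiAb},
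\cite{YamanoiSemi} or \cite{EXZ}. Our constants are not effective.

Section~\ref{classicalsec} collects three lemmas from classical function
theory. The differential fields are constructed in
Section~\ref{fieldsec}, and Kolchin's theorem is recalled in
Section~\ref{kolchinsec}. Section~\ref{subgroupsec} contains the main
step, the passage from a large derivative to a subgroup.
Section~\ref{specialsec} describes the special set. The theorems are
proved in Section~\ref{mainsec}.

\section{The Two Constants Theorem and the Lemmas of Cartan and Borel}
\label{classicalsec}

The Green function $g(z,w)=\log|(1-\bar wz)/(z-w)|$ of the unit disc
satisfies
\begin{equation}\label{greeneqn}
 g(z,w)\ge\frac{1-e^{-2g(z,w)}}2
 =\frac{(1-|z|^2)(1-|w|^2)}{2|1-\bar wz|^2}
 \ge\frac{(1-|z|)(1-|w|)}8.
\end{equation}

\begin{lemma}[\textbf{Two constants}]\label{twoconst}
Let $\varphi$ be holomorphic in the unit disc with $|\varphi|\le1$.
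Suppose that $|\varphi|\le e^{-H}$ on $|z-w|\le\rho$, where $H\ge0$ and
$0<\rho\le(1-|w|)/2$. Then
$$
 \log|\varphi(z)|\le-H\,\frac{(1-|z|)(1-|w|)}{8\log(2/\rho)}
 \qquad\text{for }|z|<1.
$$
\end{lemma}

\begin{proof}
This is clear on the small disc. On its boundary,
$g(z,w)\le\log(2/\rho)$. Outside it, the maximum principle therefore gives
$\log|\varphi(z)|\le-Hg(z,w)/\log(2/\rho)$. Now use (\ref{greeneqn}).
\end{proof}

The next lemma is a simple form of Cartan's minimum modulus estimate and
of the lemma on the logarithmic derivative.

\begin{lemma}\label{cartan}
Let $\varphi_1,\dots,\varphi_m$ be holomorphic in the unit disc, with
$|\varphi_j|\le1$ and $\max_{|z|\le1/2}|\varphi_j|\ge e^{-H}$. There are a
circle $|z|=t$, $1/4<t<1/2$, on which $|\varphi_j|\ge e^{-CmH}$ for all
$j$, and a point of this circle at which
$|\varphi_j'/\varphi_j|\le CmH$ for all $j$. Here $C$ is absolute.
\end{lemma}

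\begin{proof}
By the Riesz representation, $u_j=-\log|\varphi_j|$ is the sum of a
non-negative harmonic function and a potential
$\int g(\cdot,\zeta)\,d\mu(\zeta)$. Both are at most $H$ at some point of
$|z|\le1/2$. By (\ref{greeneqn}), $\int(1-|\zeta|)\,d\mu\le16H$. Also,
$$
 \int_{|z|<1/2}\bigl(g(z,\zeta)+|\nabla_zg(z,\zeta)|\bigr)\,dx\,dy
 \le C(1-|\zeta|).
$$
This holds by local integrability if $|\zeta|\le3/4$, and by Harnack's
inequality otherwise. Applying Harnack's inequality to the harmonic part
as well, we get
$$
 \int_{|z|<1/2}\sum_j\bigl(u_j+|\nabla u_j|\bigr)\,dx\,dy\le CmH.
$$
Choose $t\in(1/4,1/2)$ so that $|z|=t$ contains no zeros and the integral
of the same sum over this circle is at most a constant times $mH$. This
bounds the mean and the oscillation of each $u_j$ on the circle. It also
bounds the minimum of
$\sum|\nabla u_j|=\sum|\varphi_j'/\varphi_j|$ there.
\end{proof}

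\begin{lemma}[\textbf{Borel}]\label{borel}
Let $M$ be finite and non-decreasing on $[0,1)$, and let $M(r_0)>1$. Put
$\sigma=\sum_{j\ge0}(\log M(r_0)+j\log2)^{-2}$. If $r_0+\sigma<1$, there
is an $r\in[r_0,r_0+\sigma]$ with
$$
 M\bigl(r+(\log M(r))^{-2}\bigr)\le2M(r).
$$
\end{lemma}

\begin{proof}
As long as the inequality fails at $r_j$, put
$r_{j+1}=r_j+(\log M(r_j))^{-2}$. Then $M(r_j)\ge2^jM(r_0)$ and
$r_{j+1}\le r_0+\sigma$. The process stops because $M(r_0+\sigma)$ is
finite.
\end{proof}

Note that $\sigma\to0$ as $M(r_0)\to\infty$.

\section{Fields of Moderate Functions}\label{fieldsec}

Fix a number $0<\theta<1$ and a non-principal ultrafilter on the positive
integers. We shall work with sequences of numbers, points, discs and
functions, and we usually suppress the index $\nu$. An inequality between
sequences is meant to hold for a set of $\nu$ in the ultrafilter, and
limits are taken along the ultrafilter. Complex varieties, their
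subgroups, and the constants $c$, $C$, $\tau$ do not depend on $\nu$.

A \emph{scale} is a positive sequence $\Lambda\to\infty$. We write
$t=\Lambda^{o(1)}$ if $\log t/\log\Lambda\to0$. A sequence $a$ of complex
numbers is called
\begin{align*}
 \text{\emph{moderate}}&\quad\text{if }|a|\le\exp(\Lambda^\tau)
 \text{ for every }\tau>\theta,\\
 \text{\emph{negligible}}&\quad\text{if }|a|\le\exp(-\Lambda^\tau)
 \text{ for some }\tau>\theta.
\end{align*}
The negligible sequences form an ideal in the ring of moderate ones. If
$a$ is not negligible, then $1/a$ is moderate. Thus the quotient is a
field $\F\supset\C$. It is algebraically closed, because the roots of a
monic polynomial with moderate coefficients are moderate.

A sequence $y$ in $\PP^N$ defines a point $[y]\in\PP^N(\F)$, by means of
homogeneous coordinates of norm one. If $Z\subset\PP^N$ is a closed
algebraic set, then \L ojasiewicz's inequality gives
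\begin{equation}\label{lojeqn}
 [y]\in Z(\F)\quad\Longleftrightarrow\quad
 \dist(y,Z)\text{ is negligible}.
\end{equation}
Here $\dist\le1$ is the chordal distance, and $\dist(y,\emptyset)=1$.
Similarly, a sequence in a quasi-projective variety, with limit in that
variety, defines an $\F$-point of it. This construction commutes with
morphisms over $\C$, since near the limit they are given by rational
functions whose denominators stay away from zero.

Let $D\subset\C$ be a sequence of discs of radius $r$, where
$\Lambda^{-C}\le r\le1$. Write $tD$ for the concentric disc of radius
$tr$. Consider the ring of sequences $\varphi$ of holomorphic functions on
$D$ such that $\sup_D|\varphi^{(j)}|$ is moderate for each $j\ge0$. We say
that $\varphi$ is negligible on a set if the supremum of $|\varphi|$ over
that set is negligible. Let $\R(D)$ be the quotient of our ring by the
ideal of sequences negligible on $\frac12D$. It is an $\F$-algebra.

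Each sequence $z$ in the closure of $\frac12D$ gives an evaluation
homomorphism $\R(D)\to\F$. An element of $\R(D)$ is zero if all its
evaluations are zero, as one sees by evaluating at points of maximum
modulus.

A sequence of discs $D'\subset D$ with center $w$ and radius $\rho$ is
\emph{admissible} if the distance $s$ from $w$ to $\partial D$ satisfies
$$
 s/r=\Lambda^{o(1)}\qquad\text{and}\qquad\Lambda^{-C}\le\rho\le s/2
$$
for some $C$.

\begin{prop}\label{fieldprop}
\textup{(i)} Differentiation is well defined on $\R(D)$. If $D'$ is
admissible, restriction gives an injective homomorphism
$\R(D)\to\R(D')$.

\textup{(ii)} Given finitely many non-zero $\varphi_j\in\R(D)$, there is a
sequence $z\in\frac12D$ such that no $\varphi_j(z)$ is negligible and
$r|\varphi_j'(z)/\varphi_j(z)|\le\Lambda^\tau$ for all $j$ and all
$\tau>\theta$.

\textup{(iii)} The ring $\R(D)$ is a domain. Its field of fractions
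$\M(D)$ is a differential field whose field of constants is $\F$.
\end{prop}

\begin{proof}
Divide $\varphi$ by the moderate sequence $1+\sup_D|\varphi|$ and rescale
$D$ to the unit disc. In passing from one admissible disc to another,
Lemma~\ref{twoconst} multiplies $H$ by a factor which is at least
$\Lambda^{o(1)}$. So if $\varphi$ is negligible on one admissible disc, it
is negligible on every admissible disc. The discs $\frac12D$, $\frac14D$
and $\frac12D'$ are admissible. This and Cauchy's estimate prove (i).

If the $\varphi_j$ are non-zero in $\R(D)$, then after the same
normalization Lemma~\ref{cartan} applies with a sequence $H$ such that
$H\le\Lambda^\tau$ for every $\tau>\theta$. This proves (ii), and (ii)
shows that $\R(D)$ is a domain.

Finally, suppose that $\psi\ne0$ and $\varphi'\psi-\varphi\psi'=0$ in
$\R(D)$. Lemma~\ref{cartan} gives a circle in $\frac12D$, surrounding
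$\frac14D$, on which $1/\psi$ has moderate supremum. On this circle
$(\varphi/\psi)'$ is negligible. Let $a$ be the value of $\varphi/\psi$ at
one of its points. Then $a$ is moderate, and $\varphi-a\psi$ is negligible
on the circle, hence on $\frac14D$. Thus $\varphi=a\psi$ in $\R(D)$.
\end{proof}

We shall bound Jacobians with the following observation.

\begin{lemma}\label{jaclemma}
Let $Z\subset\C^N$ be an algebraic set. Let $G$ be a uniformly bounded
sequence of holomorphic maps from the balls $|z|<c/\Lambda$ in $\C^p$ to
$\C^N$. Suppose that $[G(w)]\in Z(\F)$ for every sequence $w$ with
$|w|\le\Lambda^{-2}$. Then either $JG(0)$ is negligible, or $[G(0)]$ lies
on a component of $Z$ of dimension at least $p$.
\end{lemma}

\begin{proof}
By Cauchy's estimates, each Taylor coefficient of $G$ is moderate. So $G$
defines an element $\hat G\in\F[[z_1,\dots,z_p]]^N$. If a polynomial $Q$
vanishes on $Z$, then $Q\circ G$ is negligible on $|z|\le\Lambda^{-2}$,
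and hence $Q(\hat G)=0$. The power series ring is a domain, so $\hat G$
satisfies the equations of one component $W$ of $Z$. In particular
$[G(0)]\in W(\F)$.

If $\dim W<p$, any $p$ coordinates of $\hat G$ are algebraically
dependent. Differentiating a relation of least degree shows that their
Jacobian determinant is zero. Thus all $p\times p$ minors of $dG(0)$ are
negligible.
\end{proof}

\section{Kolchin's Theorem}\label{kolchinsec}

Let $A$ be a complex semi-abelian variety, written additively. A connected
algebraic subgroup of $A$ over an algebraically closed extension of $\C$
is semi-abelian, so it is the Zariski closure of its torsion points.
Consequently \emph{every such subgroup is defined over $\C$}.

Let $K\supset\C$ be a field with a derivation $\partial$ vanishing on
$\C$. The \emph{logarithmic derivative} $\ell(a)\in\Lie A\otimes K$ of a
point $a\in A(K)$ is defined as follows. If an invariant $1$-form is
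written near $a$ as $\omega=\sum f_i\,dg_i$, then
$$
 \omega(\ell(a))=\sum f_i(a)\,\partial(g_i(a)).
$$
Invariance of the forms implies that $\ell$ is a homomorphism.

The following is a form of Kolchin's theorem \cite{Kolchin}. We include a
proof by the method of Ax \cite{Ax}.

\begin{theorem}[\textbf{Kolchin}]\label{kolchin}
Let $k\subset K$ be differential fields with the same algebraically closed
field of constants $\F\supset\C$. Let $a\in A(K)$ satisfy
$\ell(a)\in\Lie A\otimes k$, and let $W\subset A_\F$ be the Zariski
closure of $a$ over $\F$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $m\ell(a)=\ell(b)$ for some $b\in A(k)$ and some integer
$m\ge1$;
\item[(ii)] $W$ is invariant under a positive dimensional connected
algebraic subgroup of $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Extend $\partial$ to an algebraic closure of $K$. The constants are still
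$\F$. Let $\bar k$ be the algebraic closure of $k$ in this field, and let
$V$ be the Zariski closure of $a$ over $\bar k$. If $\dim V=0$, let $b$ be
the sum of the conjugates of $a$ over $k$. Automorphisms of $\bar k$ over
$k$ commute with $\partial$, so (i) holds.

Suppose that $d=\dim V>0$. The function field $E=\bar k(a)$ of $V$ is
stable under $\partial$, because $\ell(a)$ is defined over $k$. Since
$\bar k$ is also stable, the rule
$$
 \nabla(f\,dg)=\partial f\,dg+f\,d(\partial g)
$$
defines an additive operator on the $d$-dimensional $E$-vector space
$\Omega_{E/\bar k}$. An invariant form $\omega$ on $A$ is closed. Cartan's
formula for the Lie derivative therefore gives
$$
 \nabla(a^*\omega)=d\bigl(\omega(\ell(a))\bigr)=0
 \qquad\text{in }\Omega_{E/\bar k}.
$$

Number a basis $\omega_j$ of the invariant forms so that
$a^*\omega_1,\dots,a^*\omega_d$ is a basis of $\Omega_{E/\bar k}$. For
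$j>d$ write $a^*\omega_j=\sum_{i\le d}c_{ji}\,a^*\omega_i$. Applying
$\nabla$, we find that $c_{ji}\in\F$. The invariant forms
$\omega_j-\sum c_{ji}\omega_i$ thus cut out the tangent space of $V$ at a
general point. Hence a $d$-dimensional space of invariant vector fields is
tangent to $V$. In characteristic zero, such vector fields belong to the
Lie algebra of the stabilizer of $V$. So the identity component $B$ of
this stabilizer has positive dimension, and it is defined over $\C$.

The set $\{x:x+B\subset W\}$ is closed and defined over $\F$. It contains
$a$, since $a+B\subset V\subset W$. Therefore it contains $W$.
\end{proof}

We also use the standard smooth projective equivariant compactification
$\bar A$ of $A$, which is a bundle over an abelian variety with fiber a
product of projective lines; see \cite[Ch.~5]{NW}. Its boundary has simple
normal crossings, and invariant forms have logarithmic poles there. Hence
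$\bar A$ is covered by finitely many Zariski open sets $U$ on which every
invariant form can be written as
\begin{equation}\label{logformeqn}
 \omega=\sum_i c_i\,\frac{dt_i}{t_i}.
\end{equation}
Here the $c_i$ are regular on $U$, and the $t_i$ are fixed invertible
regular functions on $U\cap A$. To obtain them near a given point, take
local parameters adapted to the boundary, and add $1$ to those that do not
define boundary components.

\section{From a Large Derivative to a Subgroup}\label{subgroupsec}

Fix a Hermitian norm on $\Lie A$. The next proposition says that large
growth of a map anywhere in the disc can be detected, over $\F$, on a
tiny disc about the origin.

\begin{prop}\label{keyprop}
Let $\Lambda$ be a scale and $C\ge1$. Let $h$ be a sequence of holomorphic
maps from the unit disc to $\Lie A$ with $h(0)=0$ and $|h|\le C\Lambda$.
Suppose that $|h(z_0)|\ge\Lambda/C$ for a sequence $z_0$ with
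$1-|z_0|=\Lambda^{o(1)}$. Then there is a positive dimensional connected
algebraic subgroup $B\subset A$ with the following property. If a Zariski
closed subset of $A_\F$ contains $[\exp h(z)]$ for all sequences $z$ with
$|z|\le\Lambda^{-2}$, then it contains $B$.
\end{prop}

\begin{proof}
Put $\eta=1-|z_0|$. There is a point $w$ on the segment $[0,z_0]$ with
$|h'(w)|\ge\Lambda/C$. Consider the discs
$$
 D=\{|z|<1-\eta/4\},\quad D_0=\{|z|<2\Lambda^{-2}\},\quad
 D_1=\{|z-w|<\eta^2/(16C^2)\}.
$$
Both $D_0$ and $D_1$ are admissible in $D$. By Cauchy's estimates, the
coordinates of $h$ define elements of $\R(D)$, and
$|h''|\le8C\Lambda/\eta^2$ on $D_1$. Thus
\begin{equation}\label{largeeqn}
 |h'|\ge\frac{\Lambda}{2C}\qquad\text{on }D_1.
\end{equation}

By Schwarz's lemma, $h\to0$ uniformly on $2D_0$. Composing $\exp h$ with
the regular functions on an affine neighborhood of $0\in A$, we get a
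point $a\in A(\R(D_0))$ with $\ell(a)=h'$. By Proposition~\ref{fieldprop},
Theorem~\ref{kolchin} applies to $a$ with $k=\M(D)$ and $K=\M(D_0)$.

We claim that alternative (i) is impossible. Suppose that $mh'=\ell(b)$
with $b\in A(k)$. Restrict this identity to $D_1$, using the inclusion
$k\subset\M(D_1)$. Embed $\bar A$ in a projective space, and choose
homogeneous coordinates $b_j\in\R(D_1)$ for $b$. For each set $U$ in
(\ref{logformeqn}) that contains $b$, write $t_i(b)=\varphi_i/\psi_i$ with
non-zero $\varphi_i,\psi_i\in\R(D_1)$. Apply
Proposition~\ref{fieldprop}(ii) to all these $\varphi_i$ and $\psi_i$ and
to the non-zero $b_j$. Let $z\in\frac12D_1$ be the resulting sequence.

Some $b_j(z)$ is not negligible. So the points $(b_0(z):b_1(z):\dots)$ are
at negligible distance from $\bar A$, and their limit $\beta$ lies in
$\bar A$. For the same reason, every complex homogeneous polynomial that
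vanishes at $b$ vanishes at $\beta$. Thus every Zariski neighborhood of
$\beta$ contains $b$. Choose one of the sets $U$ containing $\beta$. Near
$\beta$ write $c_i=P_i/Q_i$, where $P_i,Q_i$ are homogeneous of the same
degree and $Q_i(\beta)\ne0$. Then
$$
 m\,\omega(h')=\sum_i\frac{P_i(b)}{Q_i(b)}
 \left(\frac{\varphi_i'}{\varphi_i}-\frac{\psi_i'}{\psi_i}\right)
 \qquad\text{in }\M(D_1).
$$
No denominator is negligible at $z$, so this identity holds at $z$ up to a
negligible error. The quotients $P_i(b)/Q_i(b)$ are bounded at $z$, as
they tend to $c_i(\beta)$. The radius of $D_1$ is $\Lambda^{o(1)}$.
Letting $\omega$ run through a basis, we obtain
$|h'(z)|\le\Lambda^\tau$ for every $\tau>\theta$. Since $\theta<1$, this
contradicts (\ref{largeeqn}).

The closure $W$ of $a$ over $\F$ is therefore invariant under a positive
dimensional connected subgroup $B$. Evaluation at the origin shows that
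$0\in W$, so $B\subset W$. Finally, suppose that a closed subset of $A_\F$
contains all the evaluations $[\exp h(z)]$ of $a$. Its equations then
vanish at $a$ in $\R(D_0)$, and so it contains $W$.
\end{proof}

Now let $A$ act algebraically on a closed algebraic set $P\subset\PP^N$,
and let $Y\subset P$ be Zariski closed. Define $\Sp(Y)$ to be the Zariski
closure of the union of all positive dimensional orbits $B\cdot y$
contained in $Y$, where $B$ runs over the connected algebraic subgroups of
$A$. As before, $\Sp_p(Y)$ is the union of its components of dimension at
least $p$. The closed set of points of $P$ fixed by $B$ is denoted by
$P^B$.

Let $h:\B^p\to\Lie A$ be a sequence of holomorphic maps with $h(0)=0$, and
put $M(r)=\max_{|z|\le r}|h|$. A sequence $r$ with $0<c\le r\le3/4$ is a
\emph{regular radius for $h$ with scale $\Lambda$} if
$$
 \Lambda=M(r)\to\infty\qquad\text{and}\qquad
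 M\bigl(r+(\log\Lambda)^{-2}\bigr)\le2\Lambda.
$$
In this case Schwarz's lemma gives
\begin{equation}\label{schwarzeqn}
 |h(z)|\le\Lambda|z|/c\qquad\text{for }|z|\le r.
\end{equation}
If $c\le r_0\le1/2$ and $M(r_0)\to\infty$, then Lemma~\ref{borel} provides
a regular radius $r$ with $r-r_0\to0$.

\begin{cor}\label{keycor}
Let $r$ be a regular radius for $h$ with scale $\Lambda$. Let $y$ be a
sequence in $P$ such that $[y]$ has finite stabilizer in $A_\F$, and put
$G(z)=\exp(h(z))\cdot y$. Suppose that $[G(z)]\in Y(\F)$ for all sequences
with $|z|\le3\Lambda^{-2}$. Then $[G(w)]\in\Sp(Y)(\F)$ for all sequences
with $|w|\le\Lambda^{-2}$.
\end{cor}

\begin{proof}
Put $R=r+(\log\Lambda)^{-2}$, and choose $v$ with $|v|=r$ and
$|h(v)|=\Lambda$. Compose a suitable linear disc through the origin with
an automorphism of the ball $|z|<R$ taking $0$ to $w$. This gives a
holomorphic map $\gamma$ from the unit disc to that ball with
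$\gamma(0)=w$ and $\gamma(z_0)=v$. Since $w\to0$, the quantity $1-|z_0|$
is comparable to $R-r$. Also, $|\gamma(z)-w|\le2|z|$.

By (\ref{schwarzeqn}), $h(w)\to0$. So Proposition~\ref{keyprop} applies to
$\tilde h=h\circ\gamma-h(w)$ and gives a subgroup $B$. The closed set
$$
 \{g\in A_\F: g\cdot[G(w)]\in Y\}
$$
contains $[\exp\tilde h(z)]$ for $|z|\le\Lambda^{-2}$, because
$\exp(\tilde h(z))\cdot G(w)=G(\gamma(z))$. Hence it contains $B$.

The point $[G(w)]=[\exp h(w)]\cdot[y]$ has finite stabilizer. It is
therefore an $\F$-point of the locally closed set
$\{x\in P:B\cdot x\subset Y\}\setminus P^B$. This set is defined over $\C$
and is contained in $\Sp(Y)$.
\end{proof}

\section{The Special Set}\label{specialsec}

We need the following known facts. See \cite{Kawamata} for abelian
varieties, and \cite{Noguchi}, \cite{Abramovich} and \cite[Ch.~5]{NW} for
the general case.

\begin{theorem}[\textbf{Ueno, Kawamata, Noguchi, Abramovich}]\label{ueno}
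Let $X$ be a closed irreducible subvariety of a semi-abelian variety. The
union $\Sp(X)$ of the translates of positive dimensional connected
algebraic subgroups contained in $X$ is Zariski closed. Furthermore, $X$
is of log general type if and only if its stabilizer is finite.
\end{theorem}

The first assertion extends at once to reducible $X$.

\begin{cor}\label{uenocor}
Each irreducible component $W$ of $\Sp(X)$ is invariant under a positive
dimensional connected algebraic subgroup.
\end{cor}

\begin{proof}
There are only countably many such subgroups $B$, and the closed sets
$\{x:x+B\subset X\}$ cover $W$. So one of them contains $W$. The closure
of $W+B$ is then irreducible and contained in $\Sp(X)$, and it must equal
$W$.
\end{proof}

\begin{prop}\label{dimprop}
Let the diagonal torus act on $\PP^{q-1}$, and let $n<q$. Let
$Y\subset\PP^{q-1}$ be a closed algebraic set each of whose points has at
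most $n$ zero coordinates. Then every component of $\Sp(Y)$ has dimension
at most $2n+1-q$.
\end{prop}

\begin{proof}
There are finitely many torus orbits $O$, and each can be identified with
a quotient torus. A component $W$ of $\Sp(Y)$ is the closure of a
component of some $\Sp(Y\cap O)$. By Corollary~\ref{uenocor}, $W$ is
invariant under a one-parameter subgroup
$y\mapsto(t^{a_1}y_1:\dots:t^{a_q}y_q)$ which moves some point of $W$.

Put $m=q-n$, so that each point of $Y$ has at least $m$ non-zero
coordinates. Consider the limits of a moving point of $W$ as $t\to0$ and
$t\to\infty$. The weights $a_j$ are constant on the support of each limit,
and the two constants differ. Choose $m$ indices $I$ from the first
support and $m-1$ indices $I'$ from the second. Let $W'$ be the
intersection of $W$ with the hyperplanes $y_j=0$, $j\notin I\cup I'$.

If a point of $W'$ had a non-zero coordinate indexed by $I'$, one of its
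limits would be a point of $Y$ supported in $I'$. This is impossible. So
every point of $W'$ has support exactly $I$. The projective set $W'$ thus
misses a hyperplane, and it is finite. It was cut out of $W$ by $q-2m+1$
hyperplanes. Hence $\dim W\le q-2m+1=2n+1-q$.
\end{proof}

\section{Brody and Landau Theorems}\label{mainsec}

We begin with the basic estimate. Jacobians of maps to projective space
are measured in the Fubini--Study metric.

\begin{theorem}\label{mainthm}
Let a semi-abelian variety $A$ act algebraically on a closed algebraic set
$P\subset\PP^N$. Let $Y\subset P$ be Zariski closed, $p\ge1$ and
$\varepsilon>0$. There is a constant $K$ with the following property. If
$f:\B^p\to A$ is holomorphic, $y\in P$, and the map $F(z)=f(z)\cdot y$
takes its values in $Y$, then
$$
 JF(0)\le K\left(1+\log\frac1{\dist(F(0),\Sp_p(Y))}\right)^{p+\varepsilon}.
$$
In particular, $JF(0)\le K$ if $\dim\Sp(Y)<p$.
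\end{theorem}

The exponent cannot be lowered below $p$. Let
$X=\{x_1+x_2+x_3+1=0\}\subset(\C^*)^3$. Its special set consists of the
three curves $x_j=-1$. For large $L$ and $\delta=e^{-L}$, the map
$$
 f(z)=(e^{Lz},\ \delta-e^{Lz},\ -1-\delta)
$$
takes the unit disc to $X$. The map $F(z)=(f(z_1),\dots,f(z_p))$ to $X^p$
has $JF(0)$ comparable to $L^p$, and the distance from $F(0)$ to
$\Sp_p(X^p)$ is comparable to $\delta$.

\begin{proof}
Put $\theta=p/(p+\varepsilon)$. If the theorem is false, there is a
sequence of maps $F$ such that, with $d=\dist(F(0),\Sp_p(Y))>0$,
\begin{equation}\label{contraeqn}
 JF(0)\,\bigl(1+\log(1/d)\bigr)^{-p/\theta}\to\infty.
\end{equation}
Let $L$ be the operator norm of $dF(0)$. Since $JF(0)\le L^p$, we have
$L\to\infty$. The ball is simply connected, so
$F(z)=\exp(h(z))\cdot F(0)$ with $h:\B^p\to\Lie A$ holomorphic and
$h(0)=0$.

Fix an affine chart $\C^N$ containing $y_\infty=\lim F(0)$. Near
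$(0,y_\infty)$, the map
\begin{equation}\label{actioneqn}
 (\xi,y)\mapsto\exp(\xi)\cdot y
\end{equation}
is the restriction of a holomorphic map defined on an open subset of
$\Lie A\times\C^N$. So it is bounded and Lipschitz on a fixed neighborhood
of that point.

We would like to apply Corollary~\ref{keycor}, but $[F(0)]$ may have
infinite stabilizer. We first deal with this by passing to a quotient of
$A$. For a connected algebraic subgroup $S$, let $h_S$ be the projection
of $h$ to the orthogonal complement of $\Lie S$. We identify this
complement with $\Lie(A/S)$.

Consider triples $(S,y,r)$, where $y$ is a sequence in $P^S$ and $r$ is a
regular radius for $h_S$. Let $\Lambda$ be the corresponding scale, and put
$$
 G(z)=\exp(h(z))\cdot y=\exp(h_S(z))\cdot y.
$$
Call the triple \emph{good} if, with respect to $\Lambda$,
\begin{enumerate}
\item[(1)] $G(0)-F(0)$ and $dG(0)-dF(0)$ are negligible;
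\item[(2)] $\dist(G(z),Y)$ is negligible on $|z|\le3\Lambda^{-2}$.
\end{enumerate}
Good triples exist. Indeed, the Lipschitz property of (\ref{actioneqn})
and Cauchy's estimate give $L\le C\max_{|z|\le1/2}|h|$. So $h$ has a
regular radius, and we can take $S=0$ and $y=F(0)$.

Choose a good triple with $\dim S$ maximal. By (\ref{schwarzeqn}), $G$ is
uniformly bounded in our chart on a ball $|z|<c/\Lambda$. By (1) and
Cauchy's estimate,
\begin{equation}\label{Leqn}
 L\le C\Lambda.
\end{equation}

We claim that the identity component $S'$ of the stabilizer of $[y]$ is
$S$. Suppose that it is larger. It is defined over $\C$, so by
(\ref{lojeqn}) there is a sequence $y'$ in $P^{S'}$ with $y'-y$
negligible. Put
$$
 G_1(z)=\exp(h_S(z))\cdot y'=\exp(h_{S'}(z))\cdot y'.
$$
By the Lipschitz property, $G_1-G$ is negligible on a ball
$|z|<c/\Lambda$. Hence $G_1$ satisfies (1) and (2) with respect to
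$\Lambda$. In particular $\|dG_1(0)\|\to\infty$, which forces
$\max_{|z|\le r/2}|h_{S'}|\to\infty$. So $h_{S'}$ has a regular radius
$r'<r$. Its scale satisfies $\Lambda'\le\Lambda$, because
$|h_{S'}|\le|h_S|$. A sequence negligible for $\Lambda$ is therefore
negligible for $\Lambda'$, and $(S',y',r')$ satisfies (1).

To check (2) for this triple, let $Q$ be a polynomial vanishing on
$Y\cap\C^N$. By (\ref{schwarzeqn}) for $h_{S'}$, the function $Q\circ G_1$
is uniformly bounded on a ball $|z|<c'/\Lambda'$. It is negligible for
$\Lambda$ on $|z|\le3\Lambda^{-2}$. Apply Lemma~\ref{twoconst} on each
line through the origin. On $|z|\le c'/(2\Lambda')$, the exponent $H$ is
divided by at most $C\log\Lambda$. So $Q\circ G_1$ is negligible for
$\Lambda$, and hence for $\Lambda'$, on this ball. This ball contains
$|z|\le3(\Lambda')^{-2}$. By (\ref{lojeqn}), the triple $(S',y',r')$ is
good. This contradicts maximality and proves the claim.

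Now $A/S$ acts on $P^S$, and $[y]$ has finite stabilizer for this action.
The special set of $Y\cap P^S$ is contained in $\Sp(Y)$. So
Corollary~\ref{keycor} gives
$$
 [G(w)]\in\Sp(Y)(\F)\qquad\text{whenever }|w|\le\Lambda^{-2}.
$$
By Lemma~\ref{jaclemma}, (\ref{lojeqn}) and (1), either $JF(0)$ or $d$ is
negligible. The first case contradicts (\ref{contraeqn}). In the second
case, $\log(1/d)\ge\Lambda^\tau$ for some $\tau>\theta$, and
$\Lambda^\tau\ge L^\theta$ by (\ref{Leqn}). Then
$JF(0)\le L^p\le(\log(1/d))^{p/\theta}$, which also contradicts
(\ref{contraeqn}).
\end{proof}

\begin{proof}[Proof of the theorem in the introduction]
Take $P=\bar A$, and let $Y$ be the closure of $X$. Since $A$ is open and
invariant in $\bar A$, we have $\Sp_p(Y)\cap A=\Sp_p(X)$. By
Theorem~\ref{mainthm}, $X$ is $p$-hyperbolic at every point outside
$\Sp_p(X)$.

Suppose that $\Phi:\C\times\B^{p-1}\to X$ has rank $p$ at some point.
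After an automorphism of the source, this point is the origin. The maps
$\Phi(Rz_1,z_2,\dots,z_p)$ with $R\to\infty$ show that $X$ is not
$p$-hyperbolic at $\Phi(0)$. In particular, (a) implies (b).

Let $W$ be a component of $\Sp_p(X)$, and let $x$ be a smooth point of
$W$. By Corollary~\ref{uenocor}, $W$ is invariant under $\exp(\C\xi)$ for
some non-zero $\xi\in\Lie A$. Choose a holomorphic map $g:\B^{p-1}\to W$
with $g(0)=x$ such that $\xi$ and the partial derivatives of $g$ at $0$
are linearly independent. Then $\Phi(t,z)=\exp(t\xi)+g(z)$ has rank $p$ at
the origin. So $X$ is not $p$-hyperbolic at $x$. The set where
$p$-hyperbolicity fails is closed, and so it contains $W$.

This proves the first assertion. It also shows that (b) implies
$\Sp_p(X)=\emptyset$, which implies (a). Finally, a subvariety of $X$ with
infinite stabilizer lies in $\Sp(X)$. By Theorem~\ref{ueno} and
Corollary~\ref{uenocor}, (c) is therefore equivalent to
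$\Sp_p(X)=\emptyset$.
\end{proof}

\begin{theorem}[\textbf{Landau type theorem}]\label{landauthm}
Let $1\le p\le n$, and let $H_1,\dots,H_q$ be hyperplanes in general
position in $\PP^n$, where $q\ge2n+2-p$. There is a constant $K$ such that
$$
 JF(0)\le K
$$
for every holomorphic map $F:\B^p\to\PP^n$ omitting these hyperplanes.
\end{theorem}

The conclusion fails for every arrangement of $q=2n+1-p$ hyperplanes in
general position. In that case $H_1\cap\dots\cap H_n$ is a point $a$, and
$E=H_{n+1}\cap\dots\cap H_q$ has dimension $p-1$. The line joining $a$ to
a general point of $E$ meets the arrangement only at these two points.
Parametrizing such lines by the exponential function gives a map of rank
$p$ from $\C\times\B^{p-1}$ to the complement.

\begin{proof}
The defining linear forms embed $\PP^n$ as a linear subspace
$Y\subset\PP^{q-1}$, and $F$ becomes a map into the open torus orbit. By
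Proposition~\ref{dimprop}, every component of $\Sp(Y)$ has dimension at
most $2n+1-q<p$. Theorem~\ref{mainthm} bounds the Jacobian in the metric
of $\PP^{q-1}$. On $Y$, this metric is comparable to that of $\PP^n$.
\end{proof}

The same method gives a sufficient condition for finite covers. We do not
claim that this condition is necessary.

\begin{theorem}\label{finitethm}
Let $\pi$ be a finite morphism from a quasi-projective variety $X$ to a
semi-abelian variety $A$. Then $X$ is $p$-hyperbolic at every point $x$
with $\pi(x)\notin\Sp_p(\pi(X))$.
\end{theorem}

\begin{proof}
Otherwise there is a sequence $F:\B^p\to X$ with $F(0)\to x$ and
$JF(0)\to\infty$. Write $\pi\circ F=\exp h+\pi(F(0))$ with $h(0)=0$. Fix
an affine neighborhood of $x$. Since $\pi$ is finite, there is a
neighborhood $U$ of $\pi(x)$ such that the connected component of
$\pi^{-1}(U)$ containing $x$ is relatively compact in this affine
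neighborhood. So there is a $c_0>0$ such that $F$ is uniformly bounded, in
affine coordinates, on any ball about $0$ on which $|h|\le c_0$.

If $\max_{|z|\le1/2}|h|$ were bounded, then $JF(0)$ would be bounded, by
Schwarz's lemma and Cauchy's estimate. So $h$ has a regular radius, with
some scale $\Lambda$. By (\ref{schwarzeqn}), $F$ is uniformly bounded on a
ball $|z|<c/\Lambda$.

Take $\theta=1/2$. The point $[\pi(F(0))]$ lies in $A(\F)$, so its
stabilizer is trivial. Apply Corollary~\ref{keycor} to the closure of
$\pi(X)$ in $\bar A$. It shows that $[F(w)]$ lies on
$Z=\pi^{-1}(\Sp(\pi(X)))$ whenever $|w|\le\Lambda^{-2}$. Since $\pi$ is
finite, no component of $Z$ of dimension at least $p$ passes through $x$.
By Lemma~\ref{jaclemma}, $JF(0)$ is negligible. This is a contradiction.
\end{proof}

Our last statement replaces hyperplanes by arbitrary hypersurfaces. For
$p=1$ it is known, in a stronger form; see \cite{Eremenko}.

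\begin{cor}
Let $V\subset\PP^N$ be a projective variety, and let
$1\le p\le\dim V\le n$. Let $D_1,\dots,D_q$ be hypersurfaces, no $n+1$ of
which have a common point on $V$. If $q\ge2n+2-p$, then
$V\setminus(D_1\cup\dots\cup D_q)$ is $p$-hyperbolic.
\end{cor}

\begin{proof}
Raise the defining forms to powers so that they have the same degree. They
have no common zero on $V$, and so they define a finite morphism
$V\to\PP^{q-1}$. The complement of the $D_j$ is the preimage of the torus.
By Proposition~\ref{dimprop}, the special set of the image has dimension
less than $p$. Now apply Theorem~\ref{finitethm}.
\end{proof}

\end{document}
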